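# Counting isolated periodic points with Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh, Nguyên and Truong proved that the number of isolated periodic points of a dominant meromorphic self-map of a compact Kähler manifold, counted with multiplicity, has exponential growth rate at most the algebraic entropy. We give a short proof that uses a partition of unity, the Fubini–Study form, a change of variables and Stokes' theorem. It needs no density currents, blow-ups or excess intersection theory. The one lemma in the proof also shows that the dynamical degrees exist and are finite.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $k\ge1$, and let $\Delta\subset X\times X$ be the diagonal. On a power of $X$, write $\pi_i$ for the projections and put $\omega_i=\pi_i^*\omega$. On $X\times X$ put $\Omega=\omega_1+\omega_2$.

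Let $f$ be a dominant meromorphic self-map of $X$, with indeterminacy set $I(f)$ and closed graph $\Gamma(f)\subset X\times X$. Let $P_n(f)$ be the number of isolated points of $\Gamma(f^n)\cap\Delta$, counted with intersection multiplicity. This intersection may also have components of positive dimension, and isolated points lying over $I(f^n)$ are counted. The dynamical degrees and the algebraic entropy are
$$d_p(f)=\lim_{n\to\infty}\|(f^n)^*\|_{H^{p,p}(X,\mathbb C)}^{1/n},\qquad h_a(f)=\max_{0\le p\le k}\log d_p(f).$$

**Theorem A** (Dinh–Nguyên–Truong [DNT17, Theorem 1.1]). *We have*
$$\limsup_{n\to\infty}\frac1n\log P_n(f)\le h_a(f)<\infty .$$
*In particular, $f$ is an Artin–Mazur map, that is, $P_n(f)$ grows at most exponentially. The function $\zeta_f(t)=\exp\sum_{n\ge1}P_n(f)t^n/n$ is analytic near $0$.*

We deduce it from the following inequality.

**Theorem B.** *There is a constant $A=A(X,\omega)$ such that, for every analytic set $\Gamma\subset X\times X$ of pure dimension $k$, the number of isolated points of $\Gamma\cap\Delta$, counted with multiplicity, is at most $A^k\int_\Gamma\Omega^k$.*

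### Previous proofs

The Lefschetz formula does not give these bounds, because positive-dimensional components of $\Gamma\cap\Delta$ can contribute negatively to the intersection number. The proofs I know of all use a theory of excess intersections.

* The original proof [DNT17] uses Dinh and Sibony's theory of densities [DS18]. It needs the existence of tangent currents, their cohomology classes on the compactified normal bundle, and a semicontinuity theorem for these classes. It also needs a counting result from [DNT15]. Remark 3.2 of [DNT17] mentions regularization of currents as an alternative, but notes that a mass control for intersections of currents would then be required.
* Vu [Vu19] works with densities on the blow-up of $\Delta$. He reads the multiplicities off the intersection of the strict transform of $\Gamma$ with the exceptional divisor, and he bounds the mass of the strict transform. This gives a bound linear in the volume. It also counts certain non-isolated "exotic" points, and the method covers non-Kähler surfaces.
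* Li [Li26] proves the linear bound for smooth projective varieties in any characteristic. He replaces densities by Fulton's intersection theory on the same blow-up. His theorem does not cover non-projective Kähler manifolds.

### What is new

The statements above are known. The contribution of this note is the proof, which never analyses the excess intersection.

We construct smooth forms $\theta_\varepsilon\ge0$ in a fixed cohomology class. Near each point of $\Delta$, they dominate *pointwise* a Fubini–Study form of scale $\varepsilon$ in the directions normal to $\Delta$. By Stokes' theorem, $\int_\Gamma\theta_\varepsilon^k$ does not depend on $\varepsilon$. By a change of variables, each isolated point contributes at least its multiplicity as $\varepsilon\to0$. The rest of $\Gamma$ contributes a nonnegative amount and is discarded.

Even when stripped of densities, the blow-up argument needs a Kähler metric on the blow-up, a volume bound for the strict transform, the intersection of that singular variety with the exceptional divisor, and the identification of coefficients of the resulting cycle with local multiplicities. Of these steps we keep only the elementary compactness argument behind the first.

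The potentials $\log(\varepsilon^2+\rho)$ used below come from the mass concentration method of Demailly and Păun [DP04, §2], who estimate their Hessians by direct computation. We get the inequality we need without computation, by pulling back a single inequality that does not involve $\varepsilon$. The compactness argument is the usual one for Kähler metrics on projective bundles and blow-ups [Bl56]. The general idea of bounding multiplicities by volumes through logarithmic potentials goes back to Lelong; see [De, Chapter III].

Section 3 proves both inequalities. The existence and finiteness of $d_p(f)$ are due to Dinh and Sibony [DS04] and are quoted in [DNT17]. Section 4 rederives them from our lemma, so that no part of Theorem A depends on regularization of currents. We do not treat the separate results on surfaces in [DNT17].

## 2. Notation and textbook facts

We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that the Fubini–Study form $\omega_{FS}$ on $\mathbb P^k$ satisfies $\int\omega_{FS}^k=1$. For $\varepsilon>0$, put
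$$\sigma_\varepsilon=dd^c\log(\varepsilon^2+|\xi|^2),\qquad \xi\in\mathbb C^k .$$
This is the pull-back of $\omega_{FS}$ by $\xi\mapsto[\varepsilon:\xi]$. Hence $\sigma_\varepsilon^k$ is a probability measure on $\mathbb C^k$. For every ball $B$ centred at $0$,
$$\int_B\sigma_\varepsilon^k=\int_{\varepsilon^{-1}B}\sigma_1^k\longrightarrow1\qquad(\varepsilon\to0).\tag{1}$$

A chart $z:V\to\mathbb C^k$ of $X$ gives a *local equation* of $\Delta$, namely
$$w:V\times V\to\mathbb C^k,\qquad w(x,y)=z(y)-z(x).$$

Integrals over an analytic set are taken over its regular part. We use three standard facts.

**Positivity.** A top-degree product of semipositive $(1,1)$-forms on a complex manifold is nonnegative. By multilinearity, it does not decrease when the factors are increased.

**Stokes' theorem** (Lelong; see [De, Chapter III, §2]). Let $Z$ be a compact analytic set of pure dimension $m$ in a complex manifold. Smooth $2m$-forms on the manifold are integrable over $Z$, and exact ones have integral zero.

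**The definition of multiplicity** (see [Ch89, §§10, 12]). Let $\Gamma$ have pure dimension $k$, let $a$ be an isolated point of $\Gamma\cap\Delta$, and let $w$ be a local equation of $\Delta$ near $a$. There are arbitrarily small neighbourhoods $N$ of $a$ for which $w:\Gamma\cap N\to B$ is a finite branched covering of a ball $B$ centred at $0$. Its number of sheets $\nu_a$ does not depend on the choices, and is the intersection multiplicity of $\Gamma$ and $\Delta$ at $a$. The set $\Gamma$ may be singular at $a$.

## 3. The proof

**Lemma.** *There are a constant $A>0$ and smooth real $(1,1)$-forms $\theta_\varepsilon$ on $X\times X$, for $0<\varepsilon\le1$, with the following properties.*

*(a) $\theta_\varepsilon\ge0$, and $\theta_\varepsilon-A\Omega$ is exact.*

*(b) Every point of $\Delta$ has a neighbourhood $U$ and a local equation $w$ such that $\theta_\varepsilon\ge w^*\sigma_\varepsilon$ on $U$ for all $\varepsilon$.*

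*Proof.* Cover $X$ by charts $(V_j,z_j)$, $1\le j\le r$, with associated local equations $w_j$. Take a smooth partition of unity $\chi_0,\dots,\chi_r$ on $X\times X$, with $\chi_0$ supported off $\Delta$ and $\chi_j$ supported in $V_j\times V_j$ for $j\ge1$. The function
$$\rho=\chi_0+\sum_{j=1}^r\chi_j|w_j|^2$$
is smooth, nonnegative, and positive off $\Delta$.

*Step 1: the local form of $\rho$.* Fix $a\in\Delta$ and a local equation $w$ near $a$, coming from a chart $z$. Let $J$ be the set of $j$ with $a\in\operatorname{supp}\chi_j$. Note that $0\notin J$. For $j\in J$ we have $w_j=G_jw$ near $a$, where
$$G_j(x,y)=\int_0^1(z_j\circ z^{-1})'\big((1-s)z(x)+sz(y)\big)\,ds$$
is a holomorphic matrix function, invertible near $a$. So for $q$ in a small neighbourhood $W$ of $a$,
$$\rho(q)=h_q(w(q)),\qquad\text{where}\quad h_q(\xi)=\sum_{j\in J}\chi_j(q)\,|G_j(q)\xi|^2 .$$
Here $h_q$ is a positive definite Hermitian form on $\mathbb C^k$ that depends smoothly on $q$.

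*Step 2: an inequality without $\varepsilon$.* On $W\times\mathbb P^k$, with points $(q,[\xi_0:\xi])$, consider the smooth form
$$\Phi=\omega_{FS}+dd^c\log\frac{|\xi_0|^2+h_q(\xi)}{|\xi_0|^2+|\xi|^2},$$
where $dd^c$ acts in all variables. Its restriction to a fibre $\{q\}\times\mathbb P^k$ is the Fubini–Study form of the Hermitian form $|\xi_0|^2+h_q(\xi)$, and so is positive definite.

Let $U\Subset W$ be an open neighbourhood of $a$. The unit tangent vectors based in $\overline U\times\mathbb P^k$ on which $\Phi\le0$ form a compact set. None of them is tangent to a fibre, so $\Omega$ has a positive lower bound on this set. Since $\Omega\ge0$ everywhere, $C\Omega+\Phi$ is positive definite on $\overline U\times\mathbb P^k$ for large $C$. By compactness, there is $c>0$ with
$$C\Omega+\Phi\ge c\,\omega_{FS}\qquad\text{on }U\times\mathbb P^k .$$

*Step 3: pulling back.* Pull this inequality back by the holomorphic map $q\mapsto(q,[\varepsilon:w(q)])$. By Step 1, we get
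$$C\Omega+dd^c\log(\varepsilon^2+\rho)\ \ge\ c\,w^*\sigma_\varepsilon\ \ge\ 0\qquad\text{on }U,\text{ for all }\varepsilon>0.\tag{2}$$

Cover $\Delta$ by finitely many such sets $U$, and take the largest $C$ and the smallest $c$. The complement of their union is compact, and $\rho>0$ on it. So $dd^c\log(\varepsilon^2+\rho)$ is bounded there, uniformly for $0<\varepsilon\le1$. After increasing $C$, the left side of (2) is therefore semipositive on all of $X\times X$. Now take
$$\theta_\varepsilon=c^{-1}\big(C\Omega+dd^c\log(\varepsilon^2+\rho)\big),\qquad A=C/c.\qquad\square$$

**Proof of Theorem B.** The compact analytic set $\Gamma\cap\Delta$ has finitely many isolated points $a$. For each of them, take $U_a$ and $w_a$ from part (b) of the Lemma. Choose pairwise disjoint neighbourhoods $N_a\subset U_a$ such that $w_a:\Gamma\cap N_a\to B_a$ is a $\nu_a$-sheeted branched covering of a ball centred at $0$. These choices do not depend on $\varepsilon$.

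Stokes' theorem, positivity and a change of variables give, in this order,
$$A^k\int_\Gamma\Omega^k\;=\;\int_\Gamma\theta_\varepsilon^k\;\ge\;\sum_a\int_{\Gamma\cap N_a}w_a^*\sigma_\varepsilon^k\;=\;\sum_a\nu_a\int_{B_a}\sigma_\varepsilon^k .$$
By (1), the right side tends to $\sum_a\nu_a$ as $\varepsilon\to0$. $\square$

**Proof of Theorem A.** For a dominant meromorphic self-map $g$ of $X$, put
$$\deg_p(g)=\int_{\Gamma(g)}\omega_1^{k-p}\wedge\omega_2^p .$$
By the definition of $g^*$, this is the cup product of the classes $g^*\{\omega^p\}$ and $\{\omega^{k-p}\}$. Hence, with $C_1$ independent of $g$,
$$\deg_p(g)\le C_1\|g^*\|_{H^{p,p}}.\tag{3}$$
Theorem B applied to $\Gamma(f^n)$ gives
$$P_n(f)\le A^k\sum_{p=0}^k\binom kp\deg_p(f^n)\le(2A)^kC_1\max_{0\le p\le k}\|(f^n)^*\|_{H^{p,p}} .$$
Taking $n$-th roots, we obtain $\limsup P_n(f)^{1/n}\le e^{h_a(f)}$. The right side is finite, by [DS04] or by Section 4. So the series defining $\zeta_f$ converges for $|t|<e^{-h_a(f)}$. $\square$

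## 4. Complement: the dynamical degrees exist and are finite

The same forms $\theta_\varepsilon$ give the submultiplicativity of degrees, which Dinh and Sibony [DS04] obtained by regularizing currents.

**Proposition.** *For dominant meromorphic self-maps $f,g$ of $X$ and $0\le p\le k$,*
$$\deg_p(g\circ f)\le A^k\binom kp\deg_p(f)\deg_p(g).$$

*Proof.* Let $Z=\Gamma(f)\times\Gamma(g)\subset X^4$, and put
$$\Theta_\varepsilon=\omega_1^{k-p}\wedge(\pi_2,\pi_3)^*\theta_\varepsilon^k\wedge\omega_4^p .$$
This form is nonnegative on $Z$. By Stokes' theorem and Fubini's theorem,
$$\int_Z\Theta_\varepsilon=A^k\int_Z\omega_1^{k-p}\wedge(\omega_2+\omega_3)^k\wedge\omega_4^p=A^k\binom kp\deg_p(f)\deg_p(g).\tag{4}$$
Indeed, only the term $\omega_2^p\wedge\omega_3^{k-p}$ gives the right degree on both factors of $Z$.

The set $X_0=\{x\notin I(f):f(x)\notin I(g)\}$ is open, and it has full measure because $f$ is dominant. So the positive measure $\mu=\omega^{k-p}\wedge(g\circ f)^*\omega^p$ on $X_0$ has total mass $\deg_p(g\circ f)$.

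Fix $x_0\in X_0$. Apply part (b) of the Lemma at $(f(x_0),f(x_0))$, obtaining $U$, $w$ and the corresponding chart $z$. For $x$ in a small neighbourhood $D\subset X_0$ of $x_0$ and $\xi$ in a small ball $B$ centred at $0$, the point
$$y=z^{-1}\big(z(f(x))+\xi\big)$$
is defined, lies outside $I(g)$, and satisfies $(f(x),y)\in U$. Put $F_\xi(x)=g(y)$, so that $F_0=g\circ f$.

The map $(x,\xi)\mapsto(x,f(x),y,g(y))$ is a biholomorphism from $D\times B$ onto an open subset of $Z$, and $w(f(x),y)=\xi$. Hence, for every compact $K\subset D$, part (b) gives
$$\int_{Z\cap\pi_1^{-1}(K)}\Theta_\varepsilon\ \ge\ \int_B\Big(\int_K\omega^{k-p}\wedge F_\xi^*\omega^p\Big)\,\sigma_\varepsilon^k(\xi).$$
No derivatives of $F_\xi$ in $\xi$ appear, because $\sigma_\varepsilon^k$ already has top degree in $\xi$. The inner integral is nonnegative, continuous in $\xi$, and equal to $\mu(K)$ at $\xi=0$. By (1), the lower limit of the left side as $\varepsilon\to0$ is at least $\mu(K)$.

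Now sum over finitely many disjoint compact sets $K_i$, each contained in some such $D$. This shows that the constant (4) is at least $\sum_i\mu(K_i)$. Countably many sets $D$ cover $X_0$, so by inner regularity this sum can be made arbitrarily close to $\mu(X_0)=\deg_p(g\circ f)$. $\square$

Thus the positive sequence $A^k\binom kp\deg_p(f^n)$ is submultiplicative. By Fekete's lemma, $\deg_p(f^n)^{1/n}$ has a finite limit.

It remains to compare degrees with norms on cohomology. Let $\alpha$ and $\beta$ be smooth closed real forms on $X$ of bidegrees $(p,p)$ and $(k-p,k-p)$. For large $R$, the forms $R\omega^p\pm\alpha$ and $R\omega^{k-p}\pm\beta$ are strongly positive. Therefore, for every $g$,
$$\Big|\int_{\Gamma(g)}\pi_1^*\beta\wedge\pi_2^*\alpha\Big|\le R^2\deg_p(g).$$
When the classes of $\alpha$ and $\beta$ run through Poincaré dual bases, these integrals are the matrix entries of $g^*$ on $H^{p,p}$. So $\|g^*\|_{H^{p,p}}\le C_2\deg_p(g)$, with $C_2$ independent of $g$. Together with (3), this shows that the limit defining $d_p(f)$ exists and equals $\lim\deg_p(f^n)^{1/n}<\infty$.
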